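\documentclass[reqno,oneside,12pt]{amsart}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ep}{\varepsilon}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\fq}{\mathfrak q}
\newcommand{\be}{\mathbf e}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\SL}{SL}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
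\numberwithin{equation}{section}

\title[Uniform bounds for Kloosterman sums]{Uniform bounds for half-integral weight Kloosterman sums beyond the exponent $3/14$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sun estimated sums of Kloosterman sums $S(m,n,c,\nu)/c$ over $c\le X$, for a class of multipliers $\nu$ of weight $\pm\frac12$, with an error term of size $|mn|^{143/588}+X^{1/6}$. We replace $\frac{143}{588}$ by $\frac3{14}-\delta$ for an absolute $\delta>0$. This is also smaller than the exponent $\frac29$ which Weyl-type subconvexity gives for special multipliers. Our estimate holds for every congruence multiplier and all indices of opposite sign, and it is uniform in the multiplier and its level. The proof combines a one-sided trace formula, large sieve inequalities for Kloosterman fractions, and a matrix-valued van der Corput estimate along lines of Farey fractions.
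\end{abstract}
\maketitle

\section{Introduction: sums of Kloosterman sums}

For the classical Kloosterman sums, Weil's estimate bounds $\sum_{c\le X}S(m,n,c)/c$ by about $X^{1/2}$, whereas the conjecture of Linnik and Selberg predicts $|mnX|^\ep$. Kuznetsov \cite{Ku} reached $X^{1/6+\ep}$ for fixed $m$ and $n$, and Sarnak and Tsimerman \cite{ST} made his result uniform.

We study the same problem for a multiplier system $\nu$ of weight $k=\pm\frac12$ on $\Gamma_0(N)$. Write $\nu\sm1101=e(-\alpha_\nu)$ with $0\le\alpha_\nu<1$, put $\tilde n=n-\alpha_\nu$, and let
\[
S(m,n,c,\nu)=\sum_{\substack{0\le a,d<c\\ \gamma=\sm abcd\in\Gamma_0(N)}}\overline\nu(\gamma)\,e\Big(\frac{\tilde ma+\tilde nd}c\Big).
\]
Goldfeld and Sarnak \cite{GS} showed that the eigenvalues $\frac14+r_j^2<\frac14$ of the Laplacian produce main terms. If $s_j=\frac12+\operatorname{Im}r_j$ and $\rho_j$ denotes the Fourier coefficients of the corresponding orthonormal eigenforms, these terms have coefficients
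\[
\tau_j(m,n)=2^{3-2s_j}i^k\pi^{1-2s_j}\Gamma(2s_j-1)\overline{\rho_j(m)}\rho_j(n)|\tilde m\tilde n|^{1-s_j}.
\]
Building on \cite{AA,AD}, Sun \cite[Theorem 1.2]{Sun} obtained for $\tilde m>0>\tilde n$ the error term
\[
O_{\nu,\ep}\big((|\tilde m\tilde n|^{\frac{143}{588}}+X^{\frac16})|\tilde m\tilde nX|^\ep\big).
\]
He assumed a square-free or coprimality condition on the indices, and that $\nu$ is \emph{admissible}: it lifts under some map $z\mapsto Bz$ to a quadratic twist of the theta-multiplier, and its Kloosterman sums satisfy Weil's bound on average. The smaller exponent $\frac29$ is known in two special settings, by work of Andersen and Duke \cite{AnD} for the Kohnen plus space (with indices of the same sign) and of Andersen and Wu \cite{AW} for the eta-multiplier with $m=1$. Both use Waldspurger's formula and cubic moments of $L$-functions.

We go below these exponents for the following class of multipliers.

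\begin{definition}
A multiplier $\nu$ of weight $k=\pm\frac12$ on $\Gamma_0(N)$ is a \emph{congruence multiplier} if the character $\nu\nu_\eta^{-2k}$ is trivial on some principal congruence subgroup.
\end{definition}

The class contains the admissible multipliers, the twists of $\nu_\theta^{\pm1}$ and $\nu_\eta^{\pm1}$ by arbitrary even Dirichlet characters, and the multipliers of all eta-quotients of weight $\pm\frac12$.

\begin{theorem}\label{main}
There is an absolute constant $\delta>0$ with the following property. Let $\nu$ be a congruence multiplier of weight $\pm\frac12$ on $\Gamma_0(N)$, and let $\tilde m>0>\tilde n$. Then for $X\ge1$ and $0<\ep<\frac12$,
\[
\sum_{N|c\le X}\frac{S(m,n,c,\nu)}c=\sum_{r_j\in i[\frac\ep4,\frac14]}\tau_j(m,n)\frac{X^{2s_j-1}}{2s_j-1}+O_\ep\Big(\big(|\tilde m\tilde n|^{\frac3{14}-\delta}+X^{\frac16}\big)|N\tilde m\tilde nX|^\ep\Big).
\]
The implied constant depends only on $\ep$.
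\end{theorem}

\begin{remark}
For fixed $\nu$ and small $\ep$ the main term contains every $r_j\in i(0,\frac14]$, as in \cite{Sun}. The case $\tilde m<0<\tilde n$ follows by conjugation. The constant $\delta$ is effective but very small, and we do not compute it. We do not reach the exponent $\frac16$ in $|\tilde m\tilde n|$, which the Lindel\"of hypothesis gives in the setting of \cite{AnD}, and we do not improve the term $X^{1/6}$.
\end{remark}

\begin{corollary}\label{cor}
In the same setting, let $\alpha>0$ and let $\mathscr M$ be one of the Bessel functions $I_{1/2},I_{3/2},J_{1/2},J_{3/2}$. Then
\[
\sum_{N|c>\alpha\sqrt{|\tilde m\tilde n|}}\frac{S(m,n,c,\nu)}c\mathscr M\Big(\frac{4\pi\sqrt{|\tilde m\tilde n|}}c\Big)\ll_{\alpha,\ep}N^\ep|\tilde m\tilde n|^{\frac3{14}-\delta+\ep}.
\]
\end{corollary}

In particular, the tails of the exact formulas for partition ranks modulo $2$ and $3$ in \cite[\S2]{Sun} are $O(n^{-1/28-\delta+\ep})$, in place of $O(n^{-1/147+\ep})$.

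Theorem \ref{main} follows from a bound for the mean square $\cM(n,T)$ of the $n$-th Fourier coefficients over the spectrum $|r|\le T$, defined in \eqref{defM}. Its expected size is $T^2$.

\begin{theorem}\label{mean}
There is an absolute $\vartheta\in(\frac1{14},\frac1{13})$ such that, for every congruence multiplier on $\Gamma_0(N)$, every $\tilde n\ne0$ and every $T\ge1$,
\[
\cM(n,T)\ll_\ep|N\tilde nT|^\ep\min\Big(T^2+|\tilde n|^{\frac12},\ |\tilde n|^{\frac12-\vartheta}+T^2|\tilde n|^{\frac12-3\vartheta}\Big).
\]
\end{theorem}

As in Iwaniec's work \cite{Iw87}, we average over the level by positivity and convert Sali\'e sums into Kloosterman fractions $e(\eta\overline u/v)$. In his argument the auxiliary level may divide either $u$ or $v$. We need it to divide $u$, and we arrange this with the Weil representation. The resulting sums are of the kind found in Poincar\'e series for Jacobi forms \cite{GKZ}.

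The general bounds for bilinear forms with Kloosterman fractions \cite{DFI,BC,DRZ,Pa} save too little here, so we exploit the factorization of $u$. One estimate comes from Young's large sieve for rationals \cite{Yo}. Another uses the switch to a complementary divisor, as in Duke, Friedlander and Iwaniec \cite{DFI}. The two meet at the exponent $\frac3{14}$. To pass it, we prove cancellation among the operators which the second estimate bounds one at a time.

Sections 2 and 3 contain the spectral background and the properties of congruence multipliers. The bilinear estimates are proved in Sections 4 and 5, and the trace formula in Section 6. We prove Theorem \ref{mean} in Section 7, and Theorem \ref{main} and its corollary in Section 8.

\section{Background and notations}

We use the conventions of \cite[\S3, \S6]{Sun}. Thus $\nu_\theta\sm abcd=(\frac cd)\ep_d^{-1}$, and $\rho(n)$ is the coefficient of $W_{\frac k2\sgn\tilde n,ir}(4\pi|\tilde n|y)e(\tilde nx)$ in an eigenform with spectral parameter $r\in\R\cup i(0,\frac14]$. We write $\int\cdots d\mu$ for the sum over an orthonormal basis of the discrete spectrum plus $\sum_{\mathfrak a}\frac1{4\pi}\int_\R\cdots dr$ over the Eisenstein series. Put
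\begin{equation}\label{defM}
\cM(n,T)=|\tilde n|\int_{|r|\le T,\ r\ne i/4}(1+|r|)^{k\sgn\tilde n}\frac{|\rho(n)|^2}{\ch\pi r}\,d\mu.
\end{equation}
Forms with $r=i/4$ come from holomorphic forms, so they have $\rho(m)\rho(n)=0$ when $\tilde m\tilde n<0$. If $\nu=\psi\nu_\theta^{2k}$ with $\psi$ an even Dirichlet character, then no $r$ lies in $i(\frac18,\frac14)$. This follows from the Shimura lift and Selberg's $\frac3{16}$ theorem \cite[p.~304]{Sa}.

Suppose that $f(z)\mapsto f(Bz)$ sends automorphic functions for $(\Gamma_0(N),\nu)$ to those for $(\Gamma_0(M),\nu')$, where $N|M$ and $\alpha_{\nu'}=0$. Then, as measures in $r$,
\begin{equation}\label{bessel}
|\rho(n)|^2d\mu\le[\Gamma_0(N):\Gamma_0(M)]\,|\rho'(B\tilde n)|^2d\mu'.
\end{equation}
Indeed, the map multiplies squared norms by the index and commutes with spectral projections. Since Poincar\'e series represent the Fourier coefficients, \eqref{bessel} is Bessel's inequality for their spectral projections. See also \cite[\S8]{Sun}.

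We use two trace formulas. The first is Proskurin's \cite[Lemma 3]{Pr}, as stated in \cite[\S8]{Sun}. For $\tilde n>0$ and $t\in\R$,
\begin{equation}\label{pre}
\frac{2\pi^2\tilde n}{|\Gamma(1-\frac k2+it)|^2}\int\frac{|\rho(n)|^2\,d\mu}{\ch2\pi r+\ch2\pi t}=\frac1{4\pi}+\frac{2\tilde n}{i^{k+1}}\sum_{N|c}\frac{S(n,n,c,\nu)}{c^2}\int_LK_{2it}\Big(\frac{4\pi\tilde n}c\zeta\Big)\zeta^{k-1}d\zeta,
\end{equation}
where $L$ is the right half of the unit circle, from $-i$ to $i$. The second is \cite[\S6]{Sun}. For $\tilde m>0>\tilde n$, $a=4\pi\sqrt{|\tilde m\tilde n|}$ and $\phi\in C_c^\infty(0,\infty)$,
\begin{equation}\label{kuz}
\sum_{N|c}\frac{S(m,n,c,\nu)}c\phi\Big(\frac ac\Big)=8i^k\sqrt{|\tilde m\tilde n|}\int\frac{\overline{\rho(m)}\rho(n)}{\ch\pi r}\check\phi(r)\,d\mu,
\end{equation}
where $\check\phi(r)=\ch\pi r\int_0^\infty K_{2ir}(u)\phi(u)\,du/u$. Both formulas require Weil's bound on average, which Lemma \ref{weil} supplies.

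For odd $w$ let $T(a,b;w)=\sum_{d\,(w)}(\frac dw)e((a\overline d+bd)/w)$. If $(b,w)=1$, then \cite[\S4.6]{Iw97}
\begin{equation}\label{salie}
|T(a,b;w)|\le\sigma_0(w)\sqrt w,\qquad T(b,b;w)=\ep_w\sqrt w\Big(\frac bw\Big)\sum_{y^2\equiv1\,(w)}e\Big(\frac{2by}w\Big).
\end{equation}
We often use that the number of $c_0\le x$ with $c_0|M^\infty$ is $O_\ep((Mx)^\ep)$.

\section{Congruence multipliers}

Both $\nu_\theta$ and $\nu_\eta$ equal $(\frac cd)$ on $\Gamma(24)$. Hence a multiplier which lifts under $z\mapsto Bz$ to a Dirichlet twist of $\nu_\theta^{2k}$ is a congruence multiplier. By \cite[\S5]{Sun} this covers the examples in the introduction. The converse holds with $B=24$.

\begin{lemma}\label{lift}
Let $\nu$ be a congruence multiplier on $\Gamma_0(N)$. Then $\nu\nu_\eta^{-2k}$ is trivial on $\Gamma(576N)$, we have $24\tilde n\in\Z$, and there is an even character $\psi$ modulo $576N$ such that
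\[
\nu\sm a{24b}{c/24}d=\psi(d)\,\nu_\theta^{2k}\sm abcd\qquad\text{on }\Gamma_0(576N).
\]
\end{lemma}

\begin{proof}
View $\chi=\nu\nu_\eta^{-2k}$ as a character of the image of $\Gamma_0(N)$ in $\SL_2(\Z/M)$, where $576N|M$. Choose a unit $u$ with $(u^2-1,M)=24$. Conjugation by $\sm u00{\overline u}$ shows that $\chi$ is trivial on $\sm1{24}01$ and $\sm10{24N}1$.

Let $\gamma=\sm abcd$ with $24|b$ and $24N|c$. Multiplying on the right by a power of $\sm1{24}01$, we may assume $(d,M)=1$. This does not change $d$ modulo $576N$. Then
\[
\gamma\equiv\sm1{b\overline d}01\sm{\overline d}00d\sm10{c\overline d}1\pmod M,
\]
so $\chi(\gamma)=\psi_0(d)$ for an even character $\psi_0$ modulo $M$. The same right multiplication with $c=24N$ shows that $\psi_0$ is induced from the modulus $576N$. Finally, $\nu_\eta\sm a{24b}{c/24}d=(\frac{12}d)\nu_\theta\sm abcd$ on $\Gamma_0(576)$ by \cite[\S5.1]{Sun}.
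\end{proof}

\begin{lemma}\label{weil}
For a congruence multiplier, $\tilde n\neq0$ and $0<y\le x$,
\[
\sum_{\substack{x<c\le x+y\\N|c}}\frac{|S(m,n,c,\nu)|}c\ll_\ep(yx^{-\frac12}+1)|N\tilde nx|^\ep.
\]
\end{lemma}

\begin{proof}
Put $m'=24\tilde m$ and $n'=24\tilde n$. Write $c=c_0w$ with $c_0|(6Nn')^\infty$ and $(w,6Nn')=1$. Consider the double cosets with $d$ in a fixed class modulo $c_0$. We can choose representatives with $d>0$ for which $a$ and $d$ are fixed modulo $576Nc_0^2$. Then $b$ is fixed modulo $576Nc_0$. By Lemma \ref{lift}, Knopp's formula for $\nu_\eta$ \cite[\S3]{Sun} and quadratic reciprocity, $\nu(\gamma)$ is a constant times $(\frac dw)$. These cosets therefore contribute a unimodular multiple of $T(\overline{24c_0}m',\overline{24c_0}n';w)$. Thus $|S(m,n,c,\nu)|/c\le\sigma_0(w)w^{-1/2}$. Now sum over $w$ and $c_0$.
\end{proof}

\section{Bilinear forms with Kloosterman fractions}

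In Sections 4, 5 and 7, $Z$ is large and all other parameters are at most $Z^{O(1)}$. We write $A\lesssim B$ for $A\ll_\ep Z^\ep B$, and call a term negligible if it is $O_j(Z^{-j})$ for all $j$. The notation $u\asymp U$ means that $u/U$ lies in a fixed compact subset of $(0,\infty)$, and $W\ge0$ is a function in $C_c^\infty(0,\infty)$ equal to $1$ on that set. Coefficients $\alpha$ and $\beta$ are $\lesssim1$.

Let $\eta$ be a positive rational number. All moduli are taken coprime to its numerator and denominator, and a term containing an undefined inverse is omitted. Put
\[
\be(u,v)=e\Big(\frac{\eta\overline v}u-\frac\eta{uv}\Big),\qquad R=\frac\eta{UV},\qquad\cR=1+R.
\]

\subsection{Unbalanced ranges}

\begin{lemma}\label{char}
\textup{(a)} For sums over $u\asymp U$ and $v\asymp V$,
\[
\sum\alpha_u\beta_v\be(u,v)\lesssim UV\Big(\frac1U+\frac{U\cR}V\Big)^{\frac12},\qquad\sum\alpha_u\beta_ve\Big(\frac{\eta\overline u}v\Big)\lesssim UV\Big(\frac1V+\frac VU\Big)^{\frac12}.
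\]
\textup{(b)} Let $\chi$ be a character modulo $\fq$, let $\beta$ be supported on $(v,\fq)=1$, and let $U=QL$. Then
\begin{multline*}
\sum_{v\asymp V}\beta_v\sum_{\substack{q\asymp Q\\(q,v)=1}}\alpha_q\bigg(\sum_\ell\chi(\ell)\ell^{it}W\Big(\frac\ell L\Big)e\Big(\frac{\eta\overline{q\ell}}v\Big)-\mathbf 1_{\chi=\chi_0}\frac{\varphi(\fq)\mu(v)}{\fq v}\int\ell^{it}W\Big(\frac\ell L\Big)d\ell\bigg)\\
\lesssim\big(\fq V(1+|t|)\big)^{\frac16}\big(UV(V^2+Q)\big)^{\frac12}.
\end{multline*}
\end{lemma}

\begin{proof}
We have $e(\eta\overline v/u)=\varphi(u)^{-1}\sum_{\psi\,(u)}\tau(\psi)\overline\psi(\eta)\psi(v)$. If $\psi$ has conductor $u_1\asymp U_1$, then $|\tau(\psi)|\le\sqrt{u_1}$. The Mellin transform in $v$ of $W(v/V)e(-\eta/uv)$ is $O(\cR^{-1/2})$ by the second derivative test, and it is negligible beyond height $Z^\ep\cR$. For each value of $u/u_1$ apply Cauchy's inequality and the hybrid large sieve \cite[Theorem 7.17]{IK}. The first sum is then
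\[
\lesssim\max_{U_1\ll U}(U_1\cR)^{-\frac12}(U_1^2\cR)^{\frac12}\big((U_1^2\cR+V)V\big)^{\frac12}.
\]
This is the first bound. The second is proved in the same way, without the Mellin integral.

For (b), expand in characters $\psi$ modulo $v$. By the bound $L(\frac12+it,\chi\psi)\lesssim(\fq v(1+|t|))^{1/6}$ of Petrow and Young \cite[Theorem 1.1]{PY}, the sum over $\ell$ is a polar term plus an error $\lesssim L^{1/2}(\fq V(1+|t|))^{1/6}$. The pole occurs only if $\chi$ and $\psi$ are both principal, and it gives the subtracted term. Treat the sum over $q$ by the large sieve as before.
\end{proof}

\subsection{The large sieve for rationals}
Young \cite[Theorem 1.2]{Yo} proved that if $a_{h,r}$ is supported on coprime positive integers with $hr\le H$, then
\begin{equation}\label{young}
\sum_{v\le V}\ \sideset{}{^*}\sum_{x\,(v)}\bigg|\sum_{(hr,v)=1}a_{h,r}e\Big(\frac{xh\overline r}v\Big)\bigg|^2\ll_\ep(V^2+H)^{1+\ep}\sum|a_{h,r}|^2.
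\end{equation}

\begin{lemma}\label{rat}
If $D\le V$, then
\[
\sum_{v\asymp V}\sum_{d\asymp D}\bigg|\sum_{\ell\asymp U/D}\alpha_\ell e\Big(\frac{\eta\overline{d\ell}}v\Big)\bigg|\lesssim UV\Big(\frac{VD}{U^2}+\frac U{VD^2}\Big)^{\frac14}.
\]
\end{lemma}

\begin{proof}
Put $L=U/D$. Each unit $x$ modulo $v$ equals $\eta\overline d$ for $O(1)$ values of $d$. By H\"older's inequality it suffices to prove
\begin{equation}\label{four}
\sum_{v\ll V}\ \sideset{}{^*}\sum_{x\,(v)}\bigg|\sum_{\ell\ll L}\alpha_\ell e\Big(\frac{x\overline\ell}v\Big)\bigg|^4\lesssim(V^2+L^3)L^2.
\end{equation}
Expand the square of the inner sum, and apply Minkowski's inequality over the greatest common divisor $b$ of the two variables. After the substitution $x\mapsto bx$ we are left with coprime $\ell_1,\ell_2\ll L/b$, with phase $xh\overline r/v$, where $h=\ell_2-\ell_1$ and $r=\ell_1\ell_2$. The terms $h=0$ are acceptable, and by symmetry we take $h>0$. Note that $(h,r)=1$ and that $h,r$ determine $\ell_1,\ell_2$.

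Write $h=fh'$ with $f|v^\infty$ and $(h',v)=1$. For each $v$ there are $\lesssim1$ values of $f$, so Cauchy's inequality moves $f$ outside the square. Fix $f$ and $f_1=(f,v)$, and put $v'=v/f_1$. Then $xf/f_1$ is a unit modulo $v'$, and each unit arises at most $f_1$ times. The condition $(h'r,v)=1$ means $(h'r,v')=(h'r,f)=1$. So \eqref{young} gives
\[
\lesssim f_1\Big(\frac{V^2}{f_1^2}+\frac{L^3}f\Big)\frac{L^2}{b^2f}\le\frac{(V^2+L^3)L^2}{b^2f}.
\]
Summing over $f_1$ and $f$, and then summing the square roots over $b$, we get \eqref{four}.
\end{proof}

\subsection{The complementary divisor}
Fix a modulus $q$, let $U=qD$, and put
\[
\mathcal B_q=\sum_{\substack{d\asymp D\\(d,q)=1}}\bigg|\sum_{v\asymp V}\overline{\beta_v}\,\be(qd,v)\bigg|.
\]

\begin{proposition}\label{switch}
If $q\cR\le V\le D^2q\cR$, then
\[
\mathcal B_q\lesssim DV\Big(\frac DV+\frac{\sqrt{q\cR}}D\Big)^{\frac12}.
\]
\end{proposition}

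Divide $\R/\Z$ into $J=\lceil V/(q\cR)\rceil$ equal arcs $I$. Let $\Pi_I$ be the orthogonal projection of $\ell^2(\Z)$ onto superpositions of the sequences $e(\theta v)$ with $q\theta\in I$. For a finitely supported matrix $\cT$ on $\Z\times\Z$ define the seminorm
\[
\|\cT\|_*=\frac1J\sum_I\|\Pi_I\cT\Pi_I\|.
\]

\begin{lemma}\label{transfer}
Let $\mathsf k=(\mathsf k_{b_1,b_2})_{b_1,b_2\,(q)}$ be a matrix of smooth functions supported in a fixed compact subset of $\R^2$, whose derivatives of order $j$ are $\ll_jZ^{O(1)}\cR^j$. Let $\|\mathsf k\|$ be its operator norm on $\C^q\otimes L^2(\R)$. If
\[
\cT(v_1,v_2)=e(\theta(v_1-v_2))\,\mathsf k_{v_1,v_2}(v_1/V,v_2/V),
\]
then $\|\cT\|_*\lesssim\cR\|\mathsf k\|$, up to a negligible term.
\end{lemma}

\begin{proof}
Put $B_b(\xi)=\sum_{v\equiv b\,(q)}\beta_ve(-(\theta+\xi/V)v)$. By Fourier inversion, $\langle\cT\beta,\beta\rangle$ is the quadratic form of the Fourier transform of $\mathsf k$ evaluated at $(B_b)_b$. We may restrict to $|\xi|\le Z^\ep\cR$. Since $|B_b|$ has period $V/q\ge\cR$, Parseval's identity gives $\sum_b\int|B_b|^2\lesssim(V/q)\|\beta\|^2$ over this range. If $\beta=\Pi_I\beta$, the functions $B_b$ vanish there unless $I$ is within $Z^\ep q\cR/V$ of $q\theta$. This leaves $\lesssim1$ arcs, so $\|\cT\|_*\lesssim V\|\mathsf k\|/(qJ)$.
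\end{proof}

\begin{proof}[Proof of Proposition \ref{switch}]
For $v\asymp V$ we have $\be(qd,v)=e(\eta\overline{qv}/d)\phi_d(v)$, where
\[
\phi_d(v)=\mathbf 1_{(v,q)=1}W\Big(\frac vV\Big)e\Big(\frac{\eta\overline{dv}}q-\frac\eta{qdv}\Big).
\]
Expand $e(\eta\overline{qv}/d)$ in the characters $e(jv/d)$. By Weil's bound, and the evaluation of Kloosterman sums at primes dividing $j$, the $j$-th coefficient is $\lesssim(d\,(j,d))^{-1/2}$.

Write $\beta=\sum_I\beta_I$ with $\beta_I=\Pi_I\beta$. The sum $\sum_v\overline{\beta_I(v)}\phi_d(v)e(jv/d)$ is negligible unless $qj/d$ is within $Z^\ep/J$ of $I$. By the spacing of Farey fractions, the sum of $1/(j,d)$ over such pairs $(d,j)$ is $\lesssim1+D^2/J\ll D^2/J$. Cauchy's inequality, first in $(d,j)$ and then in $I$, gives
\begin{equation}\label{BT}
\mathcal B_q\lesssim\sum_I\Big(\frac{D^2}J\langle\cT\beta_I,\beta_I\rangle\Big)^{\frac12}\lesssim D\big(V\|\cT\|_*\big)^{\frac12}.
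\end{equation}
Here we may take $\cT=\sum_dW(d/D)\cT^d$, where $\cT^d(v_1,v_2)$ vanishes unless $v_1-v_2=hd$ with $h\in\Z$, and then equals
\begin{equation}\label{entry}
\mathbf 1_{(v_1v_2,q)=1}W\Big(\frac{v_1}V\Big)W\Big(\frac{v_2}V\Big)e\Big(-\frac{\eta h\overline{v_1v_2}}q+\frac{\eta h}{qv_1v_2}\Big).
\end{equation}
Indeed, for $(d,q)=1$ this is $\phi_d(v_1)\overline{\phi_d(v_2)}$. We may include all other $d$ because $\cT^d$ is still positive semidefinite. To see this, write $d=d'd''$ with $(d',q)=1$ and $d''|q^\infty$, and replace $\eta\overline{dv}/q$ by $\eta\overline{d'v}/(qd'')$ in $\phi_d$.

Now sum according to $h$, so that $\cT=\sum_{|h|\ll V/D}\cT_h$. Clearly $\|\cT_0\|_*\ll D$, and $\cT_{-h}=\cT_h^*$. For $h>0$, the entry $\cT_h(v_1,v_2)$ is \eqref{entry} multiplied by
\begin{equation}\label{detect}
W\Big(\frac{v_1-v_2}{hD}\Big)\cdot\frac1h\sum_{j\,(h)}e\Big(\frac{j(v_1-v_2)}h\Big).
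\end{equation}
By Fourier inversion, \eqref{detect} is a superposition of functions $e(\theta(v_1-v_2))$ of total mass $O(1)$. The matrix $e(-\eta h\overline{b_1b_2}/q)$ has norm at most $\sqrt{q(h,q)}$. Put $R_h=RhD/V$. The kernel $W(x_1)W(x_2)e(R_h/(x_1x_2))$ has norm $O((1+R_h)^{-1/2})$, by Plancherel's theorem in the variables $1/x_i$. Lemma \ref{transfer} yields
\begin{equation}\label{Th}
\|\cT_h\|_*\lesssim\Big(\frac{q\cR V(h,q)}{hD}\Big)^{\frac12}.
\end{equation}
Hence $\|\cT\|_*\lesssim D+(V/D)\sqrt{q\cR}$, and \eqref{BT} finishes the proof.
\end{proof}

\section{Cancellation along Farey lines}

The two terms in Proposition \ref{switch} are equal when $V=Z^3$, $D=Z^2$ and $q=R=Z$. We improve the second term near this point.

\begin{proposition}\label{farey}
There is an absolute $\gamma>0$ with the following property. Suppose that $V/Z^3$, $D/Z^2$, $q/Z$ and $R/Z$ lie in $[Z^{-\gamma},Z^\gamma]$, and that every prime power dividing $q$ is at most $Z^\gamma$. Then
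\[
\mathcal B_q\lesssim DV\big(D/V+Z^{-1-\gamma}\big)^{\frac12}.
\]
\end{proposition}

We shall sum the pairs $(j,h)$ in \eqref{detect} along lines. The first lemma shows that, along a line, the archimedean operators are nearly dilations multiplied on each side by a fixed operator.

\begin{lemma}\label{dil}
Let $Y\ge1$ and $|\Delta|\le Y^{1/3}$. For $1\le u\le2$ let $\mathsf V_u$ be the operator with kernel
\[
\sqrt{Yu}\;e\Big(Yuxy+\frac\Delta{ux}-\frac\Delta{uy}\Big)
\]
on $L^2$ of a fixed compact interval in $(0,\infty)$. For any $S$ numbers $u_s\in[1,2]$ and matrices $\cK_s$ of norm at most $1$,
\[
\Big\|\sum_s\cK_s\otimes\mathsf V_{u_s}\Big\|\ll\sup_{|t|\asymp Y}\Big\|\sum_su_s^{it}\cK_s\Big\|+SY^{-\frac16}.
\]
\end{lemma}

\begin{proof}
On $L^2(\R)$ define the unitary operators $\mathsf Ff(x)=\sqrt Y\int e(Yxy)f(y)dy$ and $\mathsf D_uf(x)=\sqrt uf(ux)$. Let $m(x)=W(x)e(\Delta/x)$, where $W=1$ on a large enough interval. Let $\mathsf M_u$ be multiplication by $m(ux)$, and put $\mathsf N_u=\mathsf F\mathsf M_u^*\mathsf F^{-1}$. Then $\mathsf V_u$ is a compression of
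\[
\mathsf M_u\mathsf D_u\mathsf F\mathsf M_u^*=\mathsf D_u\mathsf M_1\mathsf N_u\mathsf F.
\]
The operator $\mathsf N_u$ is the integral of the translations by $uz/Y$ against $\overline{\hat m(z)}\,dz$. Therefore
\[
\|\mathsf M_1\mathsf N_u-\mathsf N_u\mathsf M_1\|\ll Y^{-1}\|m'\|_\infty\int|z\hat m(z)|\,dz\ll Y^{-1}(1+|\Delta|)^{\frac52}\ll Y^{-\frac16}.
\]
Also $\mathsf D_u\mathsf F=\mathsf F\mathsf D_{1/u}$, which gives $\mathsf D_u\mathsf N_u=\mathsf N_1\mathsf D_u$. So we may replace $\mathsf V_u$ by $\mathsf N_1\mathsf D_u\mathsf M_1\mathsf F$.

Under the Mellin transform, $\mathsf D_u$ is multiplication by $u^{it}$. For $y\asymp1$, integration by parts shows that $\int m(x)e(Yxy)x^{-1/2-it}dx\ll(Y+|t|)^{-10}$ unless $|t|\asymp Y$. Hence only $|t|\asymp Y$ matters on the range of $\mathsf M_1\mathsf F$, and the lemma follows.
\end{proof}

The second lemma is a matrix form of Heath-Brown's $q$-analogue of van der Corput's method \cite{HB}.

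\begin{lemma}\label{vdc}
Fix $r\ge2$. For $1\le i\le r$ let $\cK_i(s)$ be matrices of norm at most $1$, periodic in $s\in\Z$ with period $q_i\le S^{1/2}$. Let $S^2\le|t|\le S^{20}$, and let $s$ run over an interval on which $s+s_0\asymp S$. Then for some $c_r>0$,
\[
\Big\|\sum_s(s+s_0)^{it}\,\cK_1(s)\otimes\cdots\otimes\cK_r(s)\Big\|\ll S^{1-c_r}.
\]
\end{lemma}

\begin{proof}
Write the summand as $\cK_1(s)\otimes A(s)$, with $A(s)=0$ outside the interval, and put $H=\lfloor S/q_1\rfloor$. Shift $s$ by $hq_1$ and average over $h\le H$. Apply the result to a unit vector, and use Cauchy's inequality to remove $\cK_1(s)$. This gives
\[
\Big\|\sum_s\cK_1(s)\otimes A(s)\Big\|^2\ll\frac SH\sum_{0\le h<H}\Big\|\sum_sA(s)^*A(s+hq_1)\Big\|.
\]
The shifts $b_1=hq_1<S^{1-1/r}$ contribute $O(S^{2-1/r})$. For the other shifts, the matrices $\cK_i(s)^*\cK_i(s+b_1)$ again have norm at most $1$ and period $q_i$, so we can repeat the step.

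After $r$ steps we reach scalar sums $\sum_se^{if(s)}$ over intervals. Here $f$ is the $r$-fold difference of $t\log(s+s_0)$ with steps $S^{1-1/r}\le b_i\le S$. For each fixed $l$ we have $|f^{(l)}|\asymp FS^{-l}$, where $F=|t|\prod(b_i/S)\in[S,S^{20}]$. Choose $l\ge3$ with $\lambda=FS^{-l}\in[S^{-2},S^{-1}]$. The $l$-th derivative test \cite[Theorem 5.13]{Ti} bounds the scalar sum by
\[
S\lambda^{1/(2^l-2)}+S^{1-4/2^l}\lambda^{-1/(2^l-2)}.
\]
This saves a fixed power of $S$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{farey}]
The hypotheses of Proposition \ref{switch} hold for small $\gamma$. By \eqref{BT} it suffices to prove $\|\sum_{h>0}\cT_h\|_*\lesssim Z^{2-2\gamma}$. Let $\gamma_1\ge\gamma$ be another small constant. In this proof $A\preccurlyeq B$ means $A\ll Z^{C\gamma_1}B$ with $C$ absolute.

Put $S=Z^{1/12}$. Grouping prime powers, we write $q=q_1\cdots q_{30}$ with pairwise coprime $q_i\le S^{1/2}$. By \eqref{Th}, the terms with $h\le Z^{1-\gamma_1}$, or with $(h,q_i)>Z^{\gamma_1}$ for some $i$, contribute
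\begin{equation}\label{discard}
\lesssim Z^{2-\gamma_1/2+O(\gamma)}.
\end{equation}
Split the remaining $h$ into ranges $H<h\le2H$, where $H=Z^{1+O(\gamma_1)}$. We rewrite the sum in \eqref{detect} as
\[
\sum_{0\le j<h}e\Big(\frac{j(v_1-v_2)}{qh}\Big)\sum_{\substack{l\,(q)\\j+lh\equiv0\,(q)}}e\Big(\frac{l(v_1-v_2)}q\Big),
\]
and decompose $\cT_h=\sum_j\cT_{j,h}$ accordingly. The part of $\cT_{j,h}$ which is periodic modulo $q$ is the sum over $l$ times $e(-\eta h\overline{v_1v_2}/q)$. By the Chinese remainder theorem it is a tensor product of $30$ matrices. The $i$-th depends only on $j$ and $h$ modulo $q_i$, and has norm at most $(h,q_i)^{3/2}q_i^{1/2}$. We replace it by zero if $(h,q_i)>Z^{\gamma_1}$. As in the proof of \eqref{Th}, we have $\|\cT_{j,h}\|_*\preccurlyeq1$.

Divide the range of $j/h$ into $O(Z^{7/4})$ intervals of length $Z^{-7/4}$. For an interval with center $\theta$, Dirichlet's theorem gives a reduced fraction $a_0/b_0$ with
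\[
b_0\le H/S,\qquad|\theta-a_0/b_0|\le S/(b_0H).
\]

If $b_0\le Z^{5/6}$, then every $j/h$ in the interval satisfies $|jb_0-ha_0|\preccurlyeq S$. For given $b_0$ and $h$ there are $\preccurlyeq S+(b_0,h)$ values of $j$ for which this holds with some $a_0$. So all such intervals together contribute $\preccurlyeq Z^{5/6}HS\preccurlyeq Z^{23/12}$.

Suppose that $b_0>Z^{5/6}$. Then $|j/h-a_0/b_0|\preccurlyeq Z^{-7/4}$. Choose an integer $f$ with $H/(2S)<fb_0\le H/S$, and split the pairs $(j,h)$ belonging to the interval into progressions
\[
(j,h)=(j_0,h_0)+s(fa_0,fb_0).
\]
The integer $jb_0-ha_0\preccurlyeq b_0Z^{-3/4}$ is constant on a progression, and each of its values gives $f$ progressions. Thus there are $\preccurlyeq fb_0Z^{-3/4}\preccurlyeq Z^{1/6}$ progressions for each interval, and $\preccurlyeq Z^2/S$ in all. By convexity, $s$ runs over an interval in each of them, and $u=h/H$ is proportional to $s+s_0\asymp S$.

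On a progression we have $j/h=a_0/b_0+c/h$ with $c\preccurlyeq Z^{-3/4}$ constant. Put $x_i=v_i/V$. Apart from the fixed factor $e(a_0(v_1-v_2)/(qb_0))$ and the periodic part, $\cT_{j,h}$ is
\[
\frac1hW\Big(\frac{V(x_1-x_2)}{hD}\Big)W(x_1)W(x_2)\,e\Big(\frac{Yu}{x_1x_2}+\frac{\Delta(x_1-x_2)}u\Big),
\]
where $Y=RHD/V=Z^{1+O(\gamma_1)}$ and $\Delta=cV/(qH)\preccurlyeq Z^{1/4}$.

We apply Lemma \ref{transfer} to the sum over the whole progression. To bound the norm of its kernel, write the first $W$ as $\int\lambda\hat W(\lambda z)e(z(x_1-x_2))dz$ with $\lambda=hD/V$. Remove the scalar weights by partial summation in $s$, and pass to the variables $1/x_i$. Lemmas \ref{dil} and \ref{vdc} now apply, with $|t|=S^{12+O(\gamma_1)}$. Taking $c_{30}\le1$, we obtain
\[
\Big\|\sum_s\cT_{j,h}\Big\|_*\preccurlyeq\frac\cR H\Big(\frac qY\Big)^{\frac12}S^{1-c_{30}}\preccurlyeq S^{1-c_{30}}.
\]
Altogether, the terms not covered by \eqref{discard} contribute $\preccurlyeq Z^{2-c_{30}/12}$. We choose first $\gamma_1$ and then $\gamma$ small enough.
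\end{proof}

\section{A one-sided trace formula}

In this section $4|N$, $\nu=\psi\nu_\theta^{2k}$ with $\psi$ even, and $n\ge1$.

\subsection{The Kloosterman sums}
For $N|c$ write
\[
c=c_0w,\qquad N\,|\,c_0\,|\,(Nn)^\infty,\qquad(w,Nn)=1,\qquad\eta=\frac{4n}{c_0},\qquad x=\frac{4\pi n}c=\frac{\pi\eta}w.
\]
Quadratic reciprocity, the Chinese remainder theorem and \eqref{salie} give
\begin{equation}\label{roots}
S(n,n,c,\nu)=\sqrt w\,F(w)\sum_{y^2\equiv1\,(w)}e\Big(\frac{2n\overline{c_0}y}w\Big),
\end{equation}
where
\[
F(w)=\ep_w\Big(\frac{nc_0}w\Big)\sideset{}{^*}\sum_{d\,(c_0)}\overline\psi(d)\Big(\frac{c_0}d\Big)\ep_d^{2k}(-1)^{\frac{d-1}2\frac{w-1}2}e\Big(\frac{n\overline w(d+\overline d)}{c_0}\Big).
\]
Put $F_\pm(w)=F(w)e(\pm2n\overline w/c_0)$. These are functions on the units modulo $nc_0$, bounded by $c_0$, and we extend them by zero. The roots $y$ correspond to coprime factorizations $w=uv$, with $y\equiv-1\ (u)$ and $y\equiv1\ (v)$. Since $\frac{\overline{c_0u}}v+\frac{\overline{c_0v}}u+\frac{\overline w}{c_0}\equiv\frac1c\pmod 1$, we have
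\begin{equation}\label{flip}
F(w)e\Big(\frac{2n\overline{c_0}y}w\Big)=F_+(w)e\Big(\frac{\eta\overline u}v\Big)e^{-ix}=F_-(w)e\Big(-\frac{\eta\overline v}u\Big)e^{ix}.
\end{equation}

\begin{lemma}\label{local}
Write $F_\pm=\sum_\chi f_\pm(\chi)\chi$, with $\chi$ running over the characters modulo $nc_0$. Then $\sum_\chi|f_\pm(\chi)|\ll_\ep c_0^{1+\ep}$ and $f_-(\chi_0)=(-1)^{k-\frac12}f_+(\chi_0)$.
\end{lemma}

\begin{proof}
Substituting $d\mapsto-d$ and using $\ep_{-d}=i(-1)^{(d-1)/2}\ep_d$, we find $F(-w)=(-1)^{k-1/2}F(w)$. This gives the second claim.

Put $c'=c_0/(n,c_0)$. The function $(\frac{nc_0}w)F_\pm(w)$ on the units depends only on $w$ modulo $[4,c']$. Fix $w$ modulo $4$ and extend $\overline w$ to all residues in the exponential. Its mean square is then seen to be
\[
\ll c_0^\ep\,(c_0/c')^2\,\#\{\text{units }d_1,d_2\ (c'):(d_1-d_2)(d_1d_2-1)\equiv0\ (c')\}.
\]
For each pair counted there is a factorization $c'=ab$ with $a|d_1-d_2$ and $b|d_1d_2-1$. Then $d_2^2\equiv1$ modulo $(a,b)$, and $d_2$ determines $d_1$ modulo $[a,b]$. So there are $O(c'^{1+\ep})$ pairs. Cauchy's inequality and Parseval's identity give the first claim.
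\end{proof}

\subsection{The test functions}
Let $T\ge1$ and $\kappa=\pm\frac12$. Put
\[
p_\kappa(t)=\frac1{|\Gamma(1-\frac\kappa2+it)|^2\ch2\pi t}\asymp(1+|t|)^{\kappa-1}e^{-\pi|t|},\qquad g_\kappa(t)=\frac{t^2-t_\kappa^2}Te^{-t^2/T^2}.
\]
Here $t_\kappa>0$ is determined by $\int_\R g_\kappa p_\kappa=0$, so $t_\kappa\ll1$. This condition will remove the theta series. Integrating \eqref{pre} in weight $\kappa$ against $g_\kappa$ gives
\begin{equation}\label{pre2}
2\pi^2\tilde n\int h_\kappa(r)|\rho(n)|^2d\mu=\frac1{4\pi}\int_\R g_\kappa+\frac1{2\pi}\sum_c\frac{S(n,n,c,\nu)}c\Psi_\kappa\Big(\frac{4\pi\tilde n}c\Big),
\end{equation}
where
\[
h_\kappa(r)=\int_\R g_\kappa p_\kappa\varrho_r,\qquad\varrho_r(t)=\frac{\ch2\pi t}{\ch2\pi r+\ch2\pi t}.
\]
With $\hat g_\kappa(\xi)=\int_\R g_\kappa(t)\cos(2t\xi)dt$, the formula $K_{2it}(z)=\int_0^\infty e^{-z\ch\xi}\cos(2t\xi)d\xi$ shows that
\begin{equation}\label{Psi}
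\Psi_\kappa(x)=i^{-\kappa-1}x\int_0^\infty\hat g_\kappa(\xi)\int_Le^{-x\zeta\ch\xi}\zeta^{\kappa-1}d\zeta\,d\xi.
\end{equation}
We write $A\prec B$ if $x^jA^{(j)}(x)\ll_jB(x)$ for all $j\ge0$.

\begin{lemma}\label{test}
\textup{(a)} We have $h_\kappa\ge0$ on $\R\cup i(0,\frac14]$. If $r\in\R\cup i(0,\frac18]$ and $1+|r|\asymp T$, then $h_\kappa(r)\gg T^\kappa e^{-\pi|r|}$.

\textup{(b)} For $x\ll1$ we have $\Psi_\kappa\prec x$. For $x\ge1$,
\[
\Psi_\kappa(x)=i^{-2\kappa}e^{ix}(A_++B_{\kappa,+})(x)+e^{-ix}(A_-+B_{\kappa,-})(x),
\]
where $A_\pm\prec\min(x^{1/2},T^2x^{-1/2})$ does not depend on $\kappa$, and $B_{\kappa,\pm}\prec x^{-1/2}$.

\textup{(c)} $\displaystyle\int_0^\infty\big(e^{ix}+(-1)^{\kappa-\frac12}e^{-ix}\big)\Psi_\kappa(x)x^{-\frac32}dx=0$.
\end{lemma}

\begin{proof}
(a) We have $h_\kappa(r)=\int g_\kappa p_\kappa\cdot(\varrho_r-\varrho_r(t_\kappa))$. The integrand is nonnegative, because $\varrho_r$ is nondecreasing in $|t|$. For the lower bound keep only $1\le t-|r|-t_\kappa\le2$. There $g_\kappa\gg T$, $p_\kappa\gg T^{\kappa-1}e^{-\pi|r|}$ and $\varrho_r(t)-\varrho_r(t_\kappa)\gg1$.

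(b) We have $\hat g_\kappa(\xi)=T^2G_1(T\xi)-t_\kappa^2G_0(T\xi)$, where $G_0,G_1$ are fixed even polynomials times $e^{-\xi^2}$, and $\int_0^\infty G_1=0$. For $x\ll1$, subtracting the value of the inner integral of \eqref{Psi} at $\xi=0$ in the $G_1$ term gives the claim.

Let $x\ge1$. Deforming $L$ into two horizontal rays gives
\[
i^{-\kappa-1}\int_Le^{-y\zeta}\zeta^{\kappa-1}d\zeta=i^{-2\kappa}e^{iy}a_+(y)+e^{-iy}a_-(y),\qquad a_\pm(y)=\int_0^\infty e^{-ys}(1\pm is)^{\kappa-1}ds,
\]
and $a_\pm(y)-1/y\prec y^{-2}$. For any $a\prec1/y$ consider
\[
\int_0^\infty TG_i(T\xi)\,xa(x\ch\xi)\,e^{\pm ix(\ch\xi-1)}d\xi.
\]
If $x\le T^2$ this is $\prec1$. For $i=1$ it is $\prec x/T^2$, as we see by subtracting the value at $\xi=0$. If $x\ge T^2$, the substitution $s=2T\sh(\xi/2)$ turns it into the integral over $\R$ of $e^{\pm ixs^2/(2T^2)}$ against a function which is uniformly Schwartz, together with its derivatives under $x\partial_x$. By Parseval's identity it is $\prec Tx^{-1/2}$. If $a\prec y^{-2}$, all these bounds gain a factor $1/x$. Let $A_\pm$ be the part coming from $G_1$ and $a=1/y$. The remaining parts are $\prec\min(T^{-1},x^{-1/2})$.

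(c) Integrate \eqref{Psi} in $x$ first. Up to a constant factor, $\int_0^\infty e^{\pm ix}\Psi_\kappa(x)x^{-3/2}dx$ equals
\[
\int_0^\infty\hat g_\kappa(\xi)\int_L\zeta^{\kappa-\frac32}(\ch\xi\mp i/\zeta)^{-\frac12}d\zeta\,d\xi.
\]
After $\zeta\mapsto-\zeta$ in the term with the lower sign, the combination in (c) has inner integral $\oint_{|\zeta|=1}\zeta^{\kappa-3/2}(\ch\xi-i/\zeta)^{-1/2}d\zeta$. This is $0$ for $\kappa=-\frac12$, and $2\pi i(\ch\xi)^{-1/2}$ for $\kappa=\frac12$. The integral $\int_0^\infty\cos(2t\xi)(\ch\xi)^{-1/2}d\xi$ is proportional to $|\Gamma(\frac14+it)|^2$, and hence to $p_{1/2}(t)$ by the duplication formula. So (c) follows from the choice of $t_{1/2}$.
\end{proof}

\subsection{Positivity}
Let $\cM^*(T)$ be the part of the integral in \eqref{defM} with $T\le1+|r|\le2T$ in place of $|r|\le T$. Put
\[
\Omega_\pm(x)=e^{\mp ix}\big(\Psi_k(x)\mp\Psi_{-k}(x)\big).
\]
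Since $i^{2k}=-i^{-2k}$, Lemma \ref{test}(b) shows that $\Omega_\pm\prec x$ for $x\ll1$, and that for $x\ge1$,
\begin{equation}\label{Omega}
\Omega_\pm=A+e^{\mp2ix}B,\qquad A\prec x^{\frac12}\min(1,T^2/x),\qquad B\prec x^{-\frac12}.
\end{equation}
Lemma \ref{local} and Lemma \ref{test}(c), applied with $\kappa=k$ and $\kappa=-k$, give
\begin{equation}\label{zero}
\sum_\pm f_\pm(\chi_0)\int_0^\infty\Omega_\pm(x)x^{-\frac32}dx=0.
\end{equation}

\begin{proposition}\label{oneside}
Let $q$ be a product of $\ell\ge0$ distinct primes $p\equiv1\ (4)$ not dividing $Nn$. Put
\[
\Sigma_q=\sum_\pm\sum_{N|c_0|(Nn)^\infty}\frac1{c_0}\sum_{\substack{(u,v)=1\\q|u}}\frac{F_\pm(uv)}{\sqrt{uv}}\,e\Big(\pm\frac{\eta\overline u}v\Big)\Omega_\pm\Big(\frac{\pi\eta}{uv}\Big).
\]
Then $\Sigma_q$ is real, and $\cM^*(T)\le C_\ell\,q\,(CT^2+\Sigma_q)$, where $C$ is absolute and $C_\ell>0$ depends only on $\ell$.
\end{proposition}

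\begin{proof}
For $q=1$, \eqref{flip} gives $\Sigma_1=2\sum_cS(n,n,c,\nu)\Psi_k(x)/c$. The claim then follows from \eqref{pre2} and Lemma \ref{test}(a).

Let $q>1$, and let $\omega$ be the Weil representation \cite{Ge} of $\SL_2(\Z/q)$ attached to the form $ny^2/q$. It is unitary on the space with orthonormal basis $\delta_y$, $y\in\Z/q$, and it is a tensor product over $p|q$. With $\lambda=n\overline{q/p}$, the $(y',y)$ entry of $\sm abcd$ in the factor at $p$ is
\begin{equation}\label{weilrep}
\frac1{\sqrt p}\Big(\frac{\lambda c}p\Big)e\Big(\frac{\lambda\overline c(ay'^2-2y'y+dy^2)}p\Big)\quad(p\nmid c),\qquad\Big(\frac ap\Big)e\Big(\frac{\lambda aby'^2}p\Big)\mathbf 1_{y=ay'}\quad(p|c).
\end{equation}
On even functions $\nu\omega$ is a matrix multiplier of weight $k$ on $\Gamma_0(N)$, and on odd functions it has weight $-k$.

Let $\mathbf v$ be an even or odd unit vector supported on $y^2\equiv1\ (q)$, and let $\kappa$ be its weight. Then $\omega\sm1101\mathbf v=e(n/q)\mathbf v$. Formula \eqref{pre} is proved by computing an inner product of Poincar\'e series, once by unfolding and once by Parseval's identity. The same computation applies to the Poincar\'e series with the extra factor $\omega(\gamma)^{-1}\mathbf v$, whose components are scalar forms on $\Gamma_0(N)\cap\Gamma(q)$. It gives \eqref{pre2} with $\tilde n=n/q$. As $h_\kappa\ge0$, we get
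\[
\mathcal G(\mathbf v):=\frac{\|\mathbf v\|^2}2\int g_\kappa+\sum_{N|c}\frac1c\Psi_\kappa\Big(\frac{4\pi n}{qc}\Big)\sideset{}{^*}\sum_{d\,(c)}\overline{\nu(\gamma)\langle\omega(\gamma)\mathbf v,\mathbf v\rangle}\,e\Big(\frac{n(a+d)}{qc}\Big)\ge0.
\]
The bound on the inner sums needed for convergence follows from their evaluation, to which we turn.

For $y^2\equiv1\ (q)$ let $S^y(qc)$ be the part of \eqref{roots}, at the modulus $qc$, in which the root is $y$ modulo $q$. We claim that
\begin{equation}\label{Sy}
\sideset{}{^*}\sum_{d\,(c)}\overline{\nu(\gamma)\langle\omega(\gamma)\delta_y,\delta_1\rangle}\,e\Big(\frac{n(a+d)}{qc}\Big)=\frac1qS^y(qc).
\end{equation}
Write $q=q_1q_2$ with $q_2=(q,c)$, and choose representatives with $q_2|b$. By \eqref{weilrep} the left side equals
\[
\frac1{\sqrt{q_1}}\Big(\frac{nq_2c}{q_1}\Big)e\Big(\frac{2ny\overline{q_2c}}{q_1}\Big)\cdot\frac1{q_2}\sideset{}{^*}\sum_{\substack{d\,(q_2c)\\d\equiv y\,(q_2)}}\overline\psi(d)\Big(\frac{q_2c}d\Big)\ep_d^{2k}e\Big(\frac{n\overline{q_1}(d+\overline d)}{q_2c}\Big).
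\]
The first factor is $1/q_1$ times the term $y$ of the Sali\'e sum modulo $q_1$. In the Sali\'e sum modulo $p^j$, with $p|q_2$ and $j\ge2$, the condition $d\equiv\pm1\ (p)$ selects the term $\pm1$ of \eqref{salie}. Indeed, the substitution $d+\overline d=\pm(2+z^2)$ with $p|z$ reduces it to a Gauss sum. This proves \eqref{Sy}.

Take $\mathbf v_0=2^{-\ell/2}\sum_{y^2\equiv1}\delta_y$ and $\mathbf v_\pm=(\delta_1\pm\delta_{-1})/\sqrt2$. The sign changes at the primes $p|q$ commute with $\omega$. So by \eqref{Sy}, $\mathcal G(\mathbf v_0)$ is $2\pi$ times the right side of \eqref{pre2} at level $Nq$. Lemma \ref{test}(a) and \eqref{bessel} give $\cM^*(T)\ll_\ell q\,\mathcal G(\mathbf v_0)$.

The projection of $\mathbf v_+$ to the invariant subspace of functions even at every $p$ is $2^{(1-\ell)/2}\mathbf v_0$. Since $\mathcal G$ is nonnegative and additive over orthogonal invariant subspaces,
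\begin{align*}
2^{1-\ell}\mathcal G(\mathbf v_0)&\le\mathcal G(\mathbf v_+)+\mathcal G(\mathbf v_-)\\
&=\frac12\int(g_k+g_{-k})+\sum_{Nq|c}\frac1c\sum_\pm S^{\pm1}(c)\,(\Psi_k\pm\Psi_{-k})\Big(\frac{4\pi n}c\Big).
\end{align*}
In $S^{-1}(c)$ we have $q|u$, and we use the middle expression in \eqref{flip}. In $S^{1}(c)$ we have $q|v$, and we use the last expression and exchange the names $u$ and $v$. The sum over $c$ becomes $\Sigma_q$.
\end{proof}

\section{An estimate for the coefficients of Maass forms}

We prove Theorem \ref{mean}. By conjugation, Lemma \ref{lift} and \eqref{bessel}, we may assume that $\nu$ and $n$ are as in Section 6. It suffices to bound $\cM^*(T)$. Estimating $\Sigma_1$ trivially by \eqref{Omega}, we find
\begin{equation}\label{triv}
\cM^*(T)\ll T^2+(n/N)^{\frac12}(NnT)^\ep.
\end{equation}
This is the first bound of the theorem.

Let $\ell$ be a large absolute integer. Put $\delta_0=3/(2\ell)$ and define $Z$ by $n=Z^{7-\delta_0}$. We shall prove
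\begin{equation}\label{goal}
\cM^*(T)\lesssim\mathcal A:=(n/Z)^{\frac12}(1+T^2/Z),
\end{equation}
which is the second bound with $\vartheta=1/(14-2\delta_0)$. By \eqref{triv} we may assume that $n$ is large, $N\le Z$ and $T\le n$.

\subsection{Averaging over the level}
For $1\le i\le\ell$ let $\mathcal P_i$ be the set of primes $p\equiv1\ (4)$ in $(2^iZ^{\delta_0},2^{i+1}Z^{\delta_0}]$ which do not divide $Nn$. Let $\mathcal Q=\mathcal P_1\cdots\mathcal P_\ell$, and let $\mathcal N(u)$ count the divisors of $u$ in $\mathcal Q$. The elements of $\mathcal Q$ are $\asymp Q=Z^{3/2}$, and $Q\lesssim|\mathcal Q|$. Averaging Proposition \ref{oneside} gives
\[
\cM^*(T)\lesssim QT^2+\Big|\sum_{q\in\mathcal Q}\Sigma_q\Big|.
\]
The first term is at most $\mathcal A$. The terms with $c_0>Z$ are $\lesssim\mathcal A$ trivially, so we fix one of the $\lesssim1$ values $c_0\le Z$.

Apply smooth dyadic partitions of unity on $(0,\infty)$, so that $u\asymp U$, $v\asymp V$ and $x\asymp R=\eta/(UV)$. We obtain sums
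\[
\mathcal S(G)=\frac1{c_0}\sum_{(u,v)=1}\mathcal N(u)F_\pm(uv)e\Big(\pm\frac{\eta\overline u}v\Big)G(u,v).
\]
Put $\fq=nc_0$. If $V\le Z$, define
\[
\mathcal Z(G)=\frac{f_\pm(\chi_0)\varphi(\fq)}{c_0\fq}\sum_{(v,\fq)=1}\frac{\mu(v)}v\sum_{\substack{q\in\mathcal Q\\(q,v)=1}}\frac1q\int_0^\infty G(u,v)\,du,
\]
and put $\mathcal Z(G)=0$ otherwise. By \eqref{zero}, the sum of $\mathcal Z(G)$ over all $U$ and both signs vanishes. So it suffices to estimate $\mathcal S-\mathcal Z$. The trivial bound for it is $Z^\ep UV\sup|G|$, with $(UV)^\ep$ inserted if $UV$ is very large. This disposes of the pieces with $UV<1$ or $UV>Z^{20}$, and leaves $\lesssim1$ pieces.

\begin{proposition}\label{core}
Let $G(u,v)=(uv)^{it}G_0(u/U,v/V)$, where $|t|\le Z^{3/5}$ and $G_0$ is supported in a fixed compact subset of $(0,\infty)^2$ with bounded derivatives. If $\delta_0$ is small enough, then
\[
\mathcal S(G)-\mathcal Z(G)\lesssim UVK^{-\frac12},\qquad K=\frac Z{c_0}\min\Big(1,\frac ZR\Big)^2.
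\]
\end{proposition}

This implies \eqref{goal}. Indeed, the weights with $R\ll1$, and those coming from $A$ in \eqref{Omega}, are as in the proposition with $t=0$, multiplied by
\[
O\Big(\frac{\sqrt\eta}{UV}\Big(1+\frac{T^2}Z\Big)\min\Big(1,\frac ZR\Big)\Big)=O\Big(\frac{\mathcal AK^{1/2}}{UV}\Big).
\]
The weights coming from $B$ are $O(\sqrt\eta/(UVR))$, so the trivial bound suffices if $R>Z^{1/2}$. For $1\le R\le Z^{1/2}$ we express $e^{\mp2ix}$ through the functions $(uv)^{it}$, $|t|\le Z^\ep R$, by Mellin inversion. This costs a factor $\lesssim R^{1/2}$, and the proposition applies again.

\subsection{Proof of Proposition \ref{core}}
We may assume $K>1$. Write
\[
K=Z^a,\qquad\max(1,R)=Z^b,\qquad UV=Z^y,\qquad U/V=Z^z.
\]
From $c_0=Z^{1-a-2\max(b-1,0)}\ge1$ and $UV=4n/(c_0R)$ we get
\begin{equation}\label{exps}
0<a\le1,\qquad2b\le3-a,\qquad y\ge5+a+|b-1|-\delta_0.
\end{equation}
The last inequality is an equality up to $o(1)$ when $b>0$.

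By \eqref{flip} we may replace the phase $e(\pm\eta\overline u/v)$ by $\be(u,v)$ or its conjugate, at the price of exchanging $F_+$ and $F_-$. In either form, Lemma \ref{local} replaces $F_\pm/c_0$ by a character modulo $\fq$, and Mellin inversion separates the variables in $G_0$. Both steps cost a factor $\lesssim1$.

First suppose $V<K$. We apply Lemma \ref{char}(b), whose subtracted terms add up to $\mathcal Z(G)$. Since $\fq V\le Z^8$, it gives
\[
\Big|\frac{\mathcal S-\mathcal Z}{UV}\Big|^2\lesssim Z^{\frac13(8+\frac35)+2-y}\le Z^{-a}.
\]

From now on $V\ge K$. Then $\mathcal Z\lesssim UV/K$, so we need only bound $\mathcal S$. We may assume $U\ge Q$, since otherwise $\mathcal S$ is empty. There are four ranges of $z$.

\smallskip\noindent\emph{(1) $z\ge a$ or $z\le-a-b$.} Apply the second or the first bound of Lemma \ref{char}(a), respectively.

\smallskip\noindent\emph{(2) $2\delta_0\le z\le a$.} Let $j$ be least with $j\delta_0\ge a+z/2$. Then $j\le\ell$. The function $\mathcal N$ is the Dirichlet convolution of the indicator function of $\mathcal P_1\cdots\mathcal P_j$ with a divisor-bounded function. We use Lemma \ref{rat} with $D=Z^{j\delta_0}$. By \eqref{exps} we have $D\le V$. Also $U/(VD^2)\le K^{-2}$, and
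\[
\log_Z\frac{K^2VD}{U^2}\le3a+\delta_0-z-\frac y2\le\frac32\delta_0-z<0.
\]
So the lemma gives the required bound.

\smallskip\noindent\emph{(3) $-a-b\le z\le-a$.} Here $K^2\cR/U^2\ll Z^{3a+2b-y}\le Z^{-1/2}$ by \eqref{exps}. In particular $\cR\le V\le U^2\cR$. Proposition \ref{switch} with $q=1$ and $D=U$ gives the required bound.

\smallskip\noindent\emph{(4) $-a\le z\le2\delta_0$.} Let $j\ge0$ be least with $j\delta_0\ge a+z$, and put $E=Z^{j\delta_0}$. We bound $\mathcal N(u)$ by $Z^\ep$ times the number of $q_0\in\mathcal P_1\cdots\mathcal P_j$ dividing $u$. Write $u=q_0fd$ with $f|q_0^\infty$ and $(d,q_0)=1$. The terms with $f>K^{1/2}$ are acceptable trivially. For the others we meet $\mathcal B_q$ with $q=q_0f$ and $D=U/q$. The conditions $q\cR\le V\le D^2q\cR$ hold, because \eqref{exps} gives
\[
3a+2b+3z+2\delta_0<y-\tfrac12,\qquad3a-z+2\delta_0<y-\tfrac12.
\]
For each $q_0$ there are $\lesssim1$ values of $f$. Hence it suffices to show that $(E\mathcal B_q/UV)^2\lesssim1/K$. Since $D/V\ll1/K$, Proposition \ref{switch} gives
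\begin{equation}\label{last}
\Big(\frac{E\mathcal B_q}{UV}\Big)^2\lesssim\frac1K+\Big(\frac{E^3\cR}{fU^2}\Big)^{\frac12}.
\end{equation}
Moreover $K^2E^3\cR/U^2\ll Z^\lambda$, where
\[
\lambda=5a+2z+3\delta_0+b-y\le-4(1-a)-2\max(1-b,0)+2z+4\delta_0.
\]
If $\lambda\le0$ we are done.

If $\lambda>0$, then \eqref{exps} and $z\le2\delta_0$ show that $a-1$, $b-1$, $z$ and $y-6$ are all $O(\delta_0)$. Thus $U,V=Z^{3+O(\delta_0)}$ and $E,R=Z^{1+O(\delta_0)}$. Let $\gamma$ be the constant of Proposition \ref{farey}, and take $\delta_0$ small in terms of $\gamma$. For $f\ge Z^{\gamma/2}$, the second term in \eqref{last} is $Z^{-1-\gamma/4+O(\delta_0)}\le1/K$. For $f<Z^{\gamma/2}$, the hypotheses of Proposition \ref{farey} hold, and it replaces that term by $Z^{-1-\gamma}\le1/K$.

This proves Proposition \ref{core}, and with it Theorem \ref{mean}.\qed

\section{Proof of the theorem on sums of Kloosterman sums}

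\begin{proof}[Proof of Theorem \ref{main}]
Define $\delta>0$ by $\frac3{14}-\delta=\frac14-\frac\vartheta2$, and put
\[
a=4\pi\sqrt{|\tilde m\tilde n|},\qquad\cE=|\tilde m\tilde n|^{\frac14-\frac\vartheta2},\qquad T_0=|\tilde m\tilde n|^\vartheta.
\]
By Lemma \ref{lift} we have $|\tilde m|,|\tilde n|\ge\frac1{24}$, and no spectral parameter lies in $i(\frac18,\frac14)$. We suppress arbitrarily small powers of $N$, $|\tilde m\tilde n|$, $X$ and $T$.

Theorem \ref{mean} gives $\cM(n,T)\ll T^2+B_n(T)$, where
\[
B_n(T)=\min\big(|\tilde n|^{\frac12},\ |\tilde n|^{\frac12-\vartheta}+T^2|\tilde n|^{\frac12-3\vartheta}\big).
\]
We have $B_n(T)\ll T|\tilde n|^{1/2-\vartheta}$ for all $T\ge1$, and $B_n(T)\ll\cE^2$ for $T\ll T_0$. The same holds for $m$. Since $\tilde m$ and $\tilde n$ have opposite signs, Cauchy's inequality yields
\begin{equation}\label{mixed}
\sqrt{|\tilde m\tilde n|}\int_{|r|\le T}\frac{|\rho(m)\rho(n)|}{\ch\pi r}d\mu\ll\begin{cases}T\cE&\text{if }1\le T\ll T_0,\\T^2+T^{3/2}\cE&\text{for all }T\ge1.\end{cases}
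\end{equation}

We now follow the dyadic argument of \cite{ST,AA,Sun}. Let $x\ge\max(1,\cE^2)$ and $y=x^{2/3}/3$. Take $\phi$ as in \cite[\S6]{Sun}, equal to $1$ on $[\frac a{2x},\frac ax]$ and supported in $[\frac a{2x+2y},\frac a{x-y}]$. By Lemma \ref{weil}, the left side of \eqref{kuz} differs from the sum over $x<c\le2x$ by $O(x^{1/6})$. By \cite[\S7.3]{Sun}, for real $r$ with $|r|\ge1$,
\[
\check\phi(r)\ll\begin{cases}|r|^{-1}&\text{if }|r|\le a/x,\\|r|^{-3/2}\min(1,x^{1/3}/|r|)&\text{if }|r|\ge a/x.\end{cases}
\]
As $a/x\ll T_0$, a dyadic summation of \eqref{mixed} shows that these $r$ contribute $O(\cE+x^{1/6})$.

For real $|r|\le1$, and for $r\in i(0,\frac\ep4)$, we have $|K_{2ir}|\le K_{\ep/2}$. These $r$ contribute $O(\cE x^{\ep/2})$. For $r=it$ with $\frac\ep4\le t\le\frac18$ we use
\[
K_{2t}(u)=2^{2t-1}\Gamma(2t)u^{-2t}+O_\ep(1)\qquad(u>0).
\]
Since $(y/x)(x/a)^{2t}\ll1$, it follows that
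\[
\frac{\check\phi(it)}{\cos\pi t}=2^{2t-1}\Gamma(2t)\frac{(2x)^{2t}-x^{2t}}{2t\,a^{2t}}+O_\ep(1).
\]
The parameter $r=i/4$ contributes nothing. Thus \eqref{kuz} gives
\[
\sum_{\substack{x<c\le2x\\N|c}}\frac{S(m,n,c,\nu)}c=\sum_{r_j\in i[\frac\ep4,\frac14]}\tau_j(m,n)\frac{(2x)^{2s_j-1}-x^{2s_j-1}}{2s_j-1}+O\big(\cE x^{\frac\ep2}+x^{\frac16}\big).
\]

Sum this over $x=X/2,X/4,\dots$, as long as $x\ge\max(1,\cE^2)$. The remaining moduli satisfy $c\le x_0$ with $x_0\ll\cE^2$, and they contribute $O(\cE)$ by Lemma \ref{weil}. By \eqref{mixed}, for every $x>0$,
\begin{equation}\label{mt}
\sum_{r_j\in i[\frac\ep4,\frac14]}|\tau_j(m,n)|\,x^{2s_j-1}\ll\cE(1+x/a)^{\frac14}.
\end{equation}
Since $x_0\ll a$, the main terms at $x_0$ are also $O(\cE)$. This proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By Theorem \ref{main} and \eqref{mt}, the partial sum up to $x\gg_\alpha a$ is $O(\cE(x/a)^{1/4}(Nx)^\ep)$. In this range $\mathscr M(a/x)\ll(a/x)^{1/2}$ and $\frac d{dx}\mathscr M(a/x)\ll a^{1/2}x^{-3/2}$. Partial summation gives the result.
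\end{proof}

\end{document}
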